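# A short proof of the classification of homomorphisms into hook Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou determined all homomorphisms from an arbitrary Weyl module for $GL_n$ to a hook Weyl module, in every positive characteristic. We give a short proof of their full theorem. A homomorphism is the same as a closed form in the divided power Koszul complex that has the right weight and is fixed by the unitriangular group. An invariant form of that weight, closed or not, is determined by one coefficient, so closedness is a single congruence. The homomorphisms themselves are obtained by applying an equivariant map to one monomial.

## 1. Introduction

Let $k$ be an infinite field of characteristic $p>0$, and let $G=GL_n(k)$ and $V=k^n$. Write $D=\bigoplus D_j$ and $\Lambda=\bigoplus\Lambda^j$ for the divided power and exterior algebras of $V$. Fix two partitions of $r$ with at most $n$ parts,
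$$\lambda=(\lambda_1,\dots,\lambda_m)\ \text{ with }\lambda_m>0,\qquad h=(a,1^b).$$
The Weyl module $\Delta(\lambda)$ is a quotient of $D(\lambda)=D_{\lambda_1}\otimes\cdots\otimes D_{\lambda_m}$. We study
$$H=\operatorname{Hom}_G(\Delta(\lambda),\Delta(h)),$$
which is also the Hom space over the Schur algebra $S_k(n,r)$. Put
$$R(x,y)=\gcd\left\{\tbinom{x+t-1}{t}:1\le t\le y\right\},\qquad R(x,0)=0.$$
Let $q$ be the number of parts of $\lambda$ that are at least $2$, and put $\lambda_0=0$.

Let $B$ be the set of sequences $I=(i_1,\dots,i_b)$ with $2\le i_1<\dots<i_b\le m$. For $I\in B$, define $\phi_I:D(\lambda)\to\Delta(h)$ as follows. Split off one copy of $V$ from each factor $D_{\lambda_i}$ with $i\in I$ by comultiplication, multiply the remaining divided powers together, and project $D_a\otimes V^{\otimes b}=D(h)$ onto $\Delta(h)$.

**Theorem** (Maliakas–Stergiopoulou [MS1, Theorem 3.1]). *Assume $m\ge b+2$.*

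**(i)** *$\dim H\le1$.*

**(ii)** *If $q\ge b+1$, then $H\neq0$ if and only if $p$ divides all of*
$$R(\lambda_i,\lambda_{i+1}-1)\ \ (1\le i<b),\qquad R(\lambda_b,\lambda_{b+1})\ \ (\text{if }b\ge1),\qquad R(\lambda_i+1,\lambda_{i+1})\ \ (b<i<m).$$

**(iii)** *If $q\le b$, then $H\ne0$ if and only if $p$ divides all of*
$$R(\lambda_i,\lambda_{i+1}-1)\ \ (1\le i<q),\qquad \lambda_q+b+2-q,\qquad 2\ \ (\text{if }m-b\ge3).$$

**(iv)** *If $H\ne0$, then a nonzero element of $H$ is induced by*
$$\psi=\sum_{I\in B}d_I\phi_I,\qquad d_I=\prod_{u=1}^b\ \prod_{v=u}^{i_u-2}(-\lambda_{v+1}).$$

### Earlier work

The case $b=0$ goes back to James [Jam, Theorem 24.4] for symmetric groups; see Kulkarni [K] for $GL_n$. Loubert [L] classified homomorphisms into hook Specht modules over Khovanov–Lauda–Rouquier algebras in quantum characteristic at least $3$. As explained in [MS1, §3.2], this gives (i)–(iii) for $p>2$. Hudak [Hu] constructed a large family of Specht module homomorphisms into hooks in quantum characteristic $2$.

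To my knowledge, the only proof of the full theorem is that of [MS1, §§4–5]. It uses the presentation of $\Delta(\lambda)$ and the straightening law in $\Delta(h)$ to derive six families of linear equations with binomial coefficients. It extracts the divisibility conditions from these equations. It then verifies that the $d_I$ satisfy every family, with subcases according to $q$, $m-b$ and the entries of $I$.

### What is new

The contribution of this note is the proof, which rests on two observations.

1. Uniqueness holds for invariant forms in every term of the Koszul complex. Applied to the differential of a form, it reduces membership in $\Delta(h)$ to the one condition $p\mid 1+\lambda_1+\dots+\lambda_{b+1}$.
2. In each of (ii) and (iii), the required vector is the image of a single invariant monomial under a $G$-map. Hence there is no system of equations to verify.

We need no presentation of $\Delta(\lambda)$, no straightening law and no binomial identities. The only results quoted are the standard facts (F1) and (F2) below.

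Two ideas come from earlier work. The recursion that gives uniqueness is used for $\Delta(h)$ in [MS1, Corollary 4.2], and we prove it here in the greater generality we need. The Koszul differential is used in [MS2] to compute extensions between two hooks.

## 2. Homomorphisms as closed forms

Let $e_1,\dots,e_n$ be the standard basis of $V$, with weights $\varepsilon_1,\dots,\varepsilon_n$. Write $x_i$ for $e_i$ regarded as an element of $D$. The monomials $x^{(\nu)}=x_1^{(\nu_1)}\cdots x_n^{(\nu_n)}$ form a basis of $D$.

An *$\ell$-form* is an element of $D\otimes\Lambda^\ell$. The Koszul differential
$$\delta\big(x^{(\nu)}\otimes w\big)=\sum_{j:\ \nu_j>0}x^{(\nu-\varepsilon_j)}\otimes e_j\wedge w$$
is comultiplication in $D$ followed by multiplication in $\Lambda$. It is a $G$-map, and $\delta^2=0$. Call a form *closed* if $\delta$ kills it. Call a vector *invariant* if it is fixed by the upper unitriangular group $U$.

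We use two standard facts.

**(F1)** The vector $z=x_1^{(\lambda_1)}\otimes\cdots\otimes x_m^{(\lambda_m)}$ generates $D(\lambda)$ [AB, §2], and its image in $\Delta(\lambda)$ is a highest weight vector. For any polynomial $G$-module $M$, evaluation at this image identifies $\operatorname{Hom}_G(\Delta(\lambda),M)$ with the space of invariant vectors of weight $\lambda$ in $M$ [Jan, II.2.13].

**(F2)** We have $\Delta(h)=\delta(D_a\otimes\Lambda^b)$, and the projection $D(h)\to\Delta(h)$ is
$$f\otimes y_1\otimes\cdots\otimes y_b\longmapsto\delta(f\otimes y_1\wedge\cdots\wedge y_b).$$
This is the definition of the Weyl module in [ABW, II.1], specialized to a hook; see also [MS2, §2.1].

### Forms of weight $\lambda$

Write $[j]=(1,\dots,j)$. For a sequence $I=(i_1,\dots,i_\ell)$ of distinct elements of $[m]$, put
$$\varepsilon_I=\sum_{i\in I}\varepsilon_i,\qquad e_I=e_{i_1}\wedge\cdots\wedge e_{i_\ell},\qquad \xi_I=x^{(\lambda-\varepsilon_I)}\otimes e_I .$$
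Let $jI$ be $I$ with $j$ placed in front. Let $I[i\to j]$ be $I$ with the entry $i$ replaced by $j$ in the same position.

Every $\ell$-form of weight $\lambda$ is uniquely a sum $\omega=\sum c_I\xi_I$ over increasing sequences $I$ of length $\ell$. We extend $c_I$ to an alternating function of $I$, and call $c_{[\ell]}$ the *leading coefficient* of $\omega$.

We have $\delta\xi_I=\sum_{j\in[m]\setminus I}\xi_{jI}$. So under the identification $\xi_I\mapsto e_I$, the map $\delta$ becomes left multiplication by $e_1+\dots+e_m$. In particular, for $j\in[m]\setminus I$,
$$\text{the coefficient of }\xi_{jI}\text{ in }\delta\omega\text{ is }\ c_I-\sum_{i\in I}c_{I[i\to j]}.\tag{1}$$
Under the same identification, contraction $\iota_j$ with the dual basis vector $e_j^*$ satisfies $\delta\iota_j+\iota_j\delta=1$ for every $j\in[m]$. Thus
$$\delta\omega=0\quad\Longrightarrow\quad\omega=\delta\iota_j\omega=\sum_J c_{jJ}\,\delta\xi_J,\tag{2}$$
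where $J$ runs over the increasing sequences of length $\ell-1$ in $[m]$ that avoid $j$.

By (F1), (F2) and (2), **$H$ is the space of closed invariant $(b+1)$-forms of weight $\lambda$.**

### The action of $U$

For $i<j$ and $s\in k$, let $g_{ij}(s)\in U$ send $e_j$ to $e_j+se_i$ and fix the other basis vectors. The subgroups $U_i=\{g_{i,i+1}(s):s\in k\}$ generate $U$, and those with $i\ge m$ fix every form of weight $\lambda$. Each $e_{[j]}$ is invariant.

Expanding $x_i^{(\nu_i)}(x_j+sx_i)^{(\nu_j)}$ gives
$$g_{ij}(s)\,x^{(\nu)}=\sum_{t=0}^{\nu_j}\binom{\nu_i+t}{t}s^t\,x^{(\nu+t\varepsilon_i-t\varepsilon_j)}.\tag{3}$$
Since $k$ is infinite, we may compare coefficients of powers of $s$. Hence
$$U_i\text{ fixes }x^{(\nu)}\iff p\mid R(\nu_i+1,\nu_{i+1}).\tag{4}$$

## 3. Invariant forms

**Lemma.** *Let $\omega=\sum c_I\xi_I$ be an invariant $\ell$-form of weight $\lambda$, where $1\le\ell\le m$.*

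**(a)** *For every increasing sequence $I=(i_1,\dots,i_\ell)$ in $[m]$,*
$$c_I=c_{[\ell]}\prod_{u=1}^{\ell}\ \prod_{v=u}^{i_u-1}(-\lambda_v).$$
*In particular, $\omega=0$ if and only if its leading coefficient is $0$.*

**(b)** *If $\omega\ne0$ and $\ell<m$, then $\omega$ is closed if and only if $p\mid1+\lambda_1+\dots+\lambda_\ell$.*

**(c)** *If $\omega\ne0$, then $p\mid R(\lambda_i,\lambda_{i+1}-1)$ for $1\le i<\ell$, and $p\mid R(\lambda_i+1,\lambda_{i+1})$ for $\ell<i<m$.*

*Proof.* Put $f_I=c_I\,x^{(\lambda-\varepsilon_I)}$, so that $\omega=\sum f_I\otimes e_I$. Let $g=g_{ij}(s)$ with $i<j\le m$. Comparing the $e_I$-components of $\omega=g\omega$ gives
$$f_I=\begin{cases}gf_I+s\,gf_{I[i\to j]}&\text{if }i\in I\text{ and }j\notin I,\\ gf_I&\text{otherwise.}\end{cases}\tag{5}$$
In the first case, take the coefficient of $s$. The exponents of $x_i$ and $x_j$ in $x^{(\lambda-\varepsilon_I)}$ are $\lambda_i-1$ and $\lambda_j\ge1$, so (3) yields
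$$c_{I[i\to j]}=-\lambda_i\,c_I\qquad(i<j\le m,\ i\in I,\ j\notin I).\tag{6}$$

(a) Starting from $[\ell]$, raise the last entry one step at a time from $\ell$ to $i_\ell$. Then raise the preceding entry from $\ell-1$ to $i_{\ell-1}$, and so on. By (6), each step $v\to v+1$ multiplies the coefficient by $-\lambda_v$.

(b) The form $\delta\omega$ is also invariant of weight $\lambda$. By (1) and (6), with $I=[\ell]$ and $j=\ell+1$, its leading coefficient is
$$(-1)^\ell(1+\lambda_1+\dots+\lambda_\ell)\,c_{[\ell]}.$$
Now apply (a) to both $\omega$ and $\delta\omega$.

(c) By (a), $c_{[\ell]}\neq0$. The second case of (5), with $I=[\ell]$ and $j=i+1$, shows that $U_i$ fixes $x^{(\lambda-\varepsilon_{[\ell]})}$ for every $i<m$ other than $\ell$. Now apply (4). ∎

## 4. Proof of the theorem

Put $\ell=b+1$, so that $\ell<m$.

### Parts (i) and (iv)

Part (i) is immediate from Lemma (a).

If $H\ne0$, take $\omega\in H$ with leading coefficient $1$. Lemma (a) gives $c_{1I}=d_I$ for $I\in B$, and (F2) gives $\phi_I(z)=\delta\xi_I$. By (2) with $j=1$,
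$$\omega=\sum_{I\in B}d_I\,\delta\xi_I=\psi(z).$$
Since $z$ generates $D(\lambda)$, the map $\psi$ induces the nonzero homomorphism that corresponds to $\omega$.

### Part (ii)

Assume $q\ge b+1$. We first show that every nonzero $\omega\in H$ is a multiple of $\delta\xi_{[b]}$.

We claim that $c_I=0$ unless $I$ contains $1,\dots,b$. This is vacuous for $b=0$. For $b\ge1$, Lemma (c) with $i=b$ gives $p\mid\lambda_b$, because $\lambda_{b+1}\ge2$. An increasing $I$ that omits one of $1,\dots,b$ has $i_b>b$, so $-\lambda_b$ is a factor of the product in Lemma (a). This proves the claim. In (2) with $j=b+1$, only the term $J=[b]$ now survives, so $\omega$ is a multiple of $\delta\xi_{[b]}$.

The form $\delta\xi_{[b]}$ is closed and nonzero. Therefore $H\neq0$ if and only if $\delta\xi_{[b]}$ is invariant. Put $\mu=\lambda-\varepsilon_{[b]}$. Since $\delta$ is a $G$-map and $e_{[b]}$ is invariant, (3) gives, for $1\le i<m$,
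$$g_{i,i+1}(s)\,\delta\xi_{[b]}=\sum_{t=0}^{\mu_{i+1}}\binom{\mu_i+t}{t}s^t\ \delta\big(x^{(\mu+t\varepsilon_i-t\varepsilon_{i+1})}\otimes e_{[b]}\big).$$
Each form $\delta(\cdots)$ on the right is nonzero, because its monomial involves some $x_j$ with $j>b$. Indeed, take $j=i$ if $i>b$, and take $j=m\ge b+2$ if $i\le b$.

So $\delta\xi_{[b]}$ is invariant if and only if $p\mid R(\mu_i+1,\mu_{i+1})$ for $1\le i<m$. These are exactly the integers listed in (ii).

### Part (iii)

Assume $q\le b$. If $p\mid R(\lambda_i,\lambda_{i+1}-1)$ for all $1\le i<q$, then $p\mid\lambda_i$ for these $i$, because $\lambda_{i+1}\ge2$. Since $\lambda_i=1$ for $q<i\le m$, we then have
$$1+\lambda_1+\dots+\lambda_\ell\equiv\lambda_q+b+2-q\pmod p.\tag{7}$$

Suppose $H\neq0$. Lemma (c) gives the first condition of (iii). Lemma (b) and (7) then give the second. If $m\ge b+3$, Lemma (c) with $i=b+2$ gives $p\mid R(2,1)=2$, which is the third.

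Conversely, suppose the three conditions hold. The integers $R(\lambda_i,\lambda_{i+1}-1)$ with $1\le i<m$ are all divisible by $p$, since those with $i\ge q$ are $0$. So by (4) the monomial form
$$\xi_{[m]}=x^{(\lambda-\varepsilon_{[m]})}\otimes e_{[m]}$$
is invariant.

Put $t=m-\ell$. Multiplication $V^{\otimes t}\to D_t$ factors through a $G$-map $\pi:\Lambda^t\to D_t$. This is trivial if $t=1$. If $t\ge2$, then $p=2$ by the third condition, so $y\cdot y=2y^{(2)}=0$ for all $y\in V$, and the multiplication is alternating.

Now consider the $G$-map
$$\kappa:\ D\otimes\Lambda^m\longrightarrow D\otimes\Lambda^\ell\otimes\Lambda^t\longrightarrow D\otimes\Lambda^\ell,$$
where the first arrow is comultiplication in $\Lambda$ and the second is $f\otimes w\otimes w'\mapsto f\,\pi(w')\otimes w$. Then $\omega=\kappa(\xi_{[m]})$ is an invariant $\ell$-form of weight $\lambda$. Since $\lambda_{\ell+1}=\dots=\lambda_m=1$, its $e_{[\ell]}$-component is
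$$x^{(\lambda-\varepsilon_{[m]})}\,x_{\ell+1}\cdots x_m=x^{(\lambda-\varepsilon_{[\ell]})}\neq0.$$
By Lemma (b), (7) and the second condition, $\omega$ is closed. Hence $H\ne0$. ∎

**Remark.** The cases excluded by the hypothesis $m\ge b+2$ can be read off from Section 2. If $m\le b$, there are no nonzero $(b+1)$-forms of weight $\lambda$, so $H=0$. If $m=b+1$, these forms are the multiples of the closed form $\xi_{[m]}$. By (4), $H\ne0$ then holds if and only if $p\mid R(\lambda_i,\lambda_{i+1}-1)$ for $1\le i<m$.

## References

[AB] K. Akin and D. A. Buchsbaum, *Characteristic-free representation theory of the general linear group II. Homological considerations*, Adv. Math. 72 (1988).

[ABW] K. Akin, D. A. Buchsbaum and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.

[Hu] B. Hudak, *Homomorphisms into Specht modules labelled by hooks in quantum characteristic two*, arXiv:2402.08942.

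[Jam] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[Jan] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K] U. Kulkarni, *On the Ext groups between Weyl modules for $GL_n$*, arXiv:math/0505370.

[L] J. W. Loubert, *Homomorphisms from an arbitrary Specht module to one corresponding to a hook*, arXiv:1411.0750.

[MS1] M. Maliakas and D.-D. Stergiopoulou, *On homomorphisms involving a hook Weyl module*, arXiv:2006.15063.

[MS2] M. Maliakas and D.-D. Stergiopoulou, *On extensions of hook Weyl modules*, arXiv:2005.00578.
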